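\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\ul}{\underline}

\title{\bf A short proof of the low Mach number limit on the torus
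for large data with critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier--Stokes system on a torus, with large, ill-prepared data
of critical Besov regularity. S.~Li recently proved that, for small Mach number $\ep$, the
solution lives as long as the incompressible one and converges once the acoustic waves are
filtered out. We give a shorter proof of the whole theorem. We build an approximate solution
with finitely many Fourier modes and show that it is stable in the critical norm. This one
estimate gives the lifespan, the uniform bounds and the convergence. We also improve the rate
for the incompressible part, at a loss of $\vt$ derivatives, from $\ep^{\vt/(1+\vt)}$ to
$\ep^{\vt}$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit $\ep\to0$ in the compressible Navier--Stokes system
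\begin{equation}\label{cns}
\left\{\begin{aligned}
&\p_t\varrho^\ep+\Div(\varrho^\ep u^\ep)=0,\\
&\p_t(\varrho^\ep u^\ep)+\Div(\varrho^\ep u^\ep\otimes u^\ep)-\cA u^\ep
+\ep^{-2}\nabla P(\varrho^\ep)=\varrho^\ep f
\end{aligned}\right.
\end{equation}
on the torus $\mathbb{T}^d_b$, $d\ge2$, with periods $2\pi b_1,\dots,2\pi b_d$. The Mach
number is $\ep\in(0,1]$, the pressure law $P$ is smooth with $P'(1)=1$, and
$\cA=\mu\Delta+(\mu+\lambda)\nabla\Div$ with $\mu>0$ and $\nu:=2\mu+\lambda>0$.

The incompressible limit was first justified for smooth solutions by Ebin \cite{E} and
Klainerman and Majda \cite{KM}. Weak solutions were treated by Lions and Masmoudi \cite{LM} and
Desjardins and Grenier \cite{DG}. On a torus the acoustic waves do not disperse, and one removes
them by the filtering method of Schochet \cite{S} and Grenier \cite{Gr}; see Gallagher
\cite{G1,G2} and Masmoudi \cite{M}. In Besov spaces, Danchin \cite{D1,D3} handled small critical
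data and large data with additional regularity, and asked about large critical data. Fujii
\cite{F} answered this question in $\mathbb{R}^d$, using dispersion and a decomposition into
high, medium and low frequencies. Li \cite{L} answered it on the torus by combining that
decomposition with filtering. The method of \cite{L} has since been applied to a two-fluid model
in \cite{LL}.

Write $\varrho^\ep=1+\ep a^\ep$ and $U^\ep=(a^\ep,u^\ep)$. Define the number $\kappa$ and the
smooth functions $I,J$, both vanishing at $0$, by
\[
I(a)=\frac a{1+a},\qquad \frac{P'(1+a)}{1+a}=1+\kappa a+aJ(a).
\]
Then \eqref{cns} becomes
\begin{equation}\label{sys}
\p_tU^\ep+\ep^{-1}LU^\ep=\cN(U^\ep)+(0,f+R^\ep),\qquad U^\ep(0)=U_0=(a_0,u_0),
\end{equation}
where $\cN(U)=\cD U-\cB(U,U)$ and
\begin{gather*}
L(a,u)=(\Div u,\nabla a),\qquad \cD(a,u)=(0,\cA u),\\
\cB\big((a,u),(a',u')\big)=\big(\Div(a'u),\ u\cdot\nabla u'+\kappa a\nabla a'\big),\qquad
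R^\ep=-J(\ep a^\ep)a^\ep\nabla a^\ep-I(\ep a^\ep)\cA u^\ep .
\end{gather*}
The data do not depend on $\ep$ and have critical regularity:
\begin{equation}\label{data}
a_0\in B^{d/2}_{2,1},\qquad \int a_0\,dx=0,\qquad u_0\in B^{d/2-1}_{2,1}.
\end{equation}

Let $\QQ=\nabla\Delta^{-1}\Div$ and $\PP=\mathrm{Id}-\QQ$. The expected limit of $\PP u^\ep$ is
the solution of the incompressible system
\begin{equation}\label{ns}
\p_tv-\mu\Delta v+\PP(v\cdot\nabla v)=\PP f,\qquad \Div v=0,\qquad v(0)=\PP u_0 .
\end{equation}
The filtered acoustic part is $V^\ep:=e^{tL/\ep}(a^\ep,\QQ u^\ep)$. To describe its limit, set
\begin{equation}\label{avg}
\cB^{\av}(X,Y):=\lim_{T\to\infty}\frac1T\int_0^Te^{\tau L}\cB(e^{-\tau L}X,e^{-\tau L}Y)\,d\tau,
\end{equation}
and define $\cD^{\av}$ and $\cN^{\av}$ in the same way. The limit system of \cite{M,D1,L} is
\begin{equation}\label{lim}
\p_tV+\cQ_1(v,V)+\cQ_2(V,V)-\frac\nu2\Delta V=0,\qquad V(0)=V_0:=(a_0,\QQ u_0),
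\end{equation}
where
\[
\cQ_1(v,V):=\cB^{\av}((0,v),V)+\cB^{\av}(V,(0,v)),\qquad \cQ_2(V,V):=\cB^{\av}(V,V).
\]
These averages keep exactly the resonant terms, so they are the weak limits of the filtered
operators used in those papers. The projection $\QQ$ inserted there has no effect on the
averages, by Lemma \ref{struct}(a).

\emph{Our aim is a simpler proof of the main theorem of \cite{L}.} We use none of the lemmas of
\cite{L} and no earlier result on the low Mach number limit. Apart from elementary Fourier
analysis, we quote only a composition estimate and local well-posedness for a fixed $\ep$
(Lemmas \ref{comp} and \ref{local}).

Section \ref{sec2} fixes the notation and states the theorem, and Section \ref{sec3} explains
the method and its sources. Section \ref{sec4} deduces the theorem from four propositions, which
are proved in Sections \ref{sec5} and \ref{sec6}. Standard tools are gathered in Section
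\ref{sec7}.

\section{Notations and the main theorem}\label{sec2}

\subsection{Notations}

Throughout the paper,
\[
s:=\tfrac d2-1,\qquad 0\le\vt<1,\qquad \sigma:=s-\vt .
\]
Frequencies $k$ belong to the lattice $\prod_h(\mathbb{Z}/b_h)$. We write $\bar g$ for the mean
of $g$, and $\ul g=g-\bar g$. Let $\varphi_j(k)=\varphi(2^{-j}|k|)$ be the usual smooth dyadic
partition of unity, with $\varphi\ge0$ supported in $[3/4,8/3]$. Fix $j_b$ such that $\varphi_j$
vanishes on the lattice for $j\le j_b$, and redefine $\varphi_{j_b}:=\mathbf 1_{\{0\}}$. With
$\Delta_j=\varphi_j(D)$ we then have $g=\sum_{j\ge j_b}\Delta_jg$ and $\Delta_{j_b}g=\bar g$.
We abbreviate $B^\alpha=B^\alpha_{2,1}$ and set
\[
\|g\|_\alpha=\sum_{j\ge j_b}2^{j\alpha}\|\Delta_jg\|_{L^2},\qquad
\|g\|_{\wL^p_T(B^\alpha)}=\sum_{j\ge j_b}2^{j\alpha}\|\Delta_jg\|_{L^p(0,T;L^2)} .
\]
Thus $\|\nabla g\|_\alpha\approx\|\ul g\|_{\alpha+1}$, $\|g\|_{L^\infty}\lesssim\|g\|_{d/2}$ and
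$\|g\|_{L^p_T(B^\alpha)}\le\|g\|_{\wL^p_T(B^\alpha)}$, with equality if $p=1$. The superscripts
$h;\eta$ and $l;\eta$ restrict the sums to $2^j\ge\eta$ and $2^j<\eta$. The letter $C_T$ denotes
bounded continuous functions of time, and $\wC_T=C_T\cap\wL^\infty_T$. We omit the subscript $T$
when $T=T_0$, the time in Theorem \ref{main}.

The parabolic norm is
\[
\|g\|_{F^\sigma_T}:=\|g\|_{\wL^\infty_T(B^\sigma)}+\|\ul g\|_{L^1_T(B^{\sigma+2})}.
\]
For a pair $U=(a,u)$ we also use the $\ep$-dependent quantities
\begin{gather*}
|U|_\sigma:=\|U\|_\sigma+\ep\|\nabla a\|_\sigma,\qquad
[U]_\sigma:=\|\ul u\|_{\sigma+2}+\sum_{j>j_b}\frac{2^{j(\sigma+2)}}{1+\ep2^j}\|\Delta_ja\|_{L^2},\\
\|U\|_{E^\sigma_T}:=\|(U,\ep\nabla a)\|_{\wL^\infty_T(B^\sigma)}+\int_0^T[U]_\sigma\,dt .
\end{gather*}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
\|\nabla U\|_\sigma^2\lesssim|U|_\sigma[U]_\sigma,\qquad
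\|\ul U\|_{\wL^2_T(B^{\sigma+1})}\lesssim\min\big\{\|U\|_{E^\sigma_T},\|U\|_{F^\sigma_T}\big\}.
\end{equation}

For $M\ge1$, let $\Pi_M$ be the projection onto the frequencies $|k|\le M$, and let
$\Pi^M=\mathrm{Id}-\Pi_M$. For $\beta\ge0$,
\begin{equation}\label{bern}
\|\Pi_Mg\|_{\alpha+\beta}\lesssim M^\beta\|g\|_\alpha,\qquad
\|\Pi^Mg\|_{\alpha-\beta}\lesssim M^{-\beta}\|\Pi^Mg\|_\alpha,
\end{equation}
and likewise in the space-time norms. If $g$ has finite norm in $B^\alpha$ or
$\wL^p_T(B^\alpha)$, $1\le p\le\infty$, then $\Pi^Mg\to0$ in that norm as $M\to\infty$, because
the series in $j$ converges. We denote by $\cH_M$ the finite-dimensional space of real pairs
$U=(a,u)$ with $\bar a=0$ and $U=\Pi_MU$.

On pairs with $\bar a=0$, the operator $L$ is a skew-adjoint Fourier multiplier, with
\[
\Ker L=\{(0,v):\Div v=0\},\qquad(\Ker L)^\perp=\{(a,\nabla g):\bar a=0\}.
\]
On $(\Ker L)^\perp$ we have $L\circ L=\Delta$, so the eigenvalues at frequency $k$ are
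$\pm i|k|$. The group $e^{\tau L}$ is isometric on $L^2$ and commutes with $\nabla$, $\Delta_j$
and $\Pi_M$. Hence $e^{\pm tL/\ep}$ preserves the norms of $B^\alpha$, $\wL^p_T(B^\alpha)$ and
$F^\sigma_T$.

The constant $C$ and the symbols $\lesssim$, $\approx$ depend only on $d,b,\mu,\lambda,P$ and
the regularity indices. The constant $K$ may depend in addition on $S$ and on
\[
\|v\|_{F^s},\quad\|V\|_{F^s},\quad\|f\|_{L^1(B^s)},\quad\|\QQ f\|_{L^\infty(H^{-S})},\quad
\|\p_t\QQ f\|_{L^1(H^{-S})}.
\]
Both may change from line to line, and neither depends on $\ep$, $M$ or $T$. The symbol
$o(\cdot)$ refers to $\ep\to0$, with $\vt$ and the data fixed.

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $0<T_0\le\infty$, let $(a_0,u_0)$ satisfy \eqref{data}, and let $f\in L^1_{T_0}(B^s)$ with
$\QQ f\in C_{T_0}(H^{-S})$ and $\p_t\QQ f\in L^1_{T_0}(H^{-S})$ for some $S>0$. Suppose that
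\eqref{ns} has a solution $v\in\wC_{T_0}(B^s)$ with $\ul v\in L^1_{T_0}(B^{s+2})$. Then the
following statements hold on the whole time interval from $0$ to $T_0$.
\begin{enumerate}
\item {\bf Existence for the limit system.} System \eqref{lim} has a solution
$V\in\wC(B^s)\cap L^1(B^{s+2})$ with values in $(\Ker L)^\perp$.

\item {\bf Uniform existence and bounds.} There is $\ep_0>0$ such that, for $\ep\le\ep_0$,
system \eqref{sys} has a unique solution with
\[
a^\ep\in\wC(B^{d/2}),\qquad u^\ep\in\wC(B^s),\qquad\ul u^\ep\in L^1(B^{s+2}),\qquad
\ep\|a^\ep\|_{L^\infty_{t,x}}\le\tfrac12 .
\]
It satisfies $\overline{a^\ep}=0$ and, for every fixed $\eta_0>0$,
\begin{equation}\label{unif}
\ep\|a^\ep\|^{h;\eta_0/\ep}_{\wL^\infty(B^{d/2})}
+\frac1\ep\|a^\ep\|^{h;\eta_0/\ep}_{L^1(B^{d/2})}
+\|a^\ep\|^{l;\eta_0/\ep}_{\wL^\infty(B^s)\cap L^1(B^{s+2})}
+\|u^\ep\|_{F^s}\le C(\eta_0)K .
\end{equation}

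\item {\bf Decay estimates.} For $0<\vt<1$,
\[
\|V^\ep-V\|_{\wL^\infty(B^{s-\vt})\cap\wL^2(B^{d/2-\vt})}=o(\tau_\vt(\ep)),\qquad
\|\PP u^\ep-v\|_{F^{s-\vt}}\le K\ep^\vt .
\]
The function $\tau_\vt$ is increasing, tends to $0$ with $\ep$, and depends only on
$\vt,d,b,\mu,\lambda,\kappa,S$.

\item {\bf Vanishing limits.} As $\ep\to0$,
\[
\ep\|a^\ep\|_{\wL^\infty(B^{d/2})}+\|V^\ep-V\|_{\wL^\infty(B^s)\cap\wL^2(B^{d/2})}
+\|\PP u^\ep-v\|_{F^s}\longrightarrow0 .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
Items 1, 2 and 4 are those of the main theorem of \cite{L}. Item 3 is stated there for
$\vt<1/2$, with $V^\ep-V$ measured in $\wL^\infty(H^{s-\vt})\cap L^2(H^{d/2-\vt})$ and with
$\ep^{\vt/(1+\vt)}$ in place of $\ep^\vt$. Our version implies it, since
$B^\alpha_{2,1}\hookrightarrow B^\alpha_{2,2}=H^\alpha$. In fact the upper limit bounded in
\cite{L} is zero for our $\tau_\vt$.
\end{Remark}

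\section{Proof strategy and difficulties}\label{sec3}

For large data, no critical norm of the solution is small. In \cite{L}, smallness is recovered
by cutting the frequencies into three ranges. The high and medium parts of the solution are
shown to stay small, and the low part is compared with the limit in a weaker norm. These
estimates depend on one another and are closed by a bootstrap on four quantities.

We work with one small quantity, the critical norm of $Z=U^\ep-U^*$. Here $U^*=(a^*,u^*)$ is an
approximate solution with frequencies at most $2M$, where $M\to\infty$ slowly as $\ep\to0$. Three
facts make this possible.
\begin{itemize}
\item $U^*$ is built only from $v$, $V$ and $f$. These are fixed functions, so their
high-frequency tails tend to zero in the critical norm itself. The residual of $U^*$ is
therefore small with no loss of derivatives.
\item Difference estimates for the mass equation normally lose a derivative. Here that
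derivative falls on $a^*$ and comes with a factor $\ep$, so it costs only $\ep M$.
\item The norm of $Z$ controls $\ep a^\ep$ in $B^{d/2}$ up to $O(\ep M)$. Up to a small error,
the quasilinear term $R^\ep$ is thus bounded by the norm of $Z$ times an integrable function of
time, and Gronwall's lemma absorbs it.
\end{itemize}
The same estimate at the index $s-\vt$ gives the rate for $V^\ep-V$. The rate for $\PP u^\ep-v$
plays no part in the bootstrap and is derived afterwards.

Most of the ingredients are known. The low-frequency corrector is due to Schochet \cite{S} and
is used below the critical index in \cite{D1,L}. Perturbing around an approximate solution in a
critical norm is a standard scheme for parabolic singular limits such as rotating fluids
\cite{G1,CDGG}. Lemma \ref{linear} is a version of Danchin's energy estimate \cite{D4}. Item 1 of
the theorem is due to Danchin \cite[Theorem 8.2]{D1}, after Masmoudi \cite{M}; we reprove it from
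the collinearity of resonances used by these authors and from the energy structure (compare
\cite{JL}). Writing $\QQ u^\ep$ as a time derivative by means of the mass equation is a classical
device (see \cite{LM}). It is used in \cite{LLLY}, in a way close to Section \ref{sec62}, for
rotating flows in $\mathbb{R}^3$. What we add is the observation that these tools close directly
at the critical index for \eqref{sys}, together with the rate $\ep^\vt$.

\section{Full demonstration of Theorem \ref{main}}\label{sec4}

The proof has five steps. The hypotheses of the theorem are in force from now on, and we drop
the superscript $\ep$ from $U=(a,u)$ and $R$. For finite $T$, a \emph{solution on $[0,T]$} means
a solution of \eqref{sys} in the class of Lemma \ref{local}. The mass equation keeps $\bar a=0$.

\medskip\noindent{\bf First step. The limit system.} See Section \ref{sec52} for the proof.

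\begin{Proposition}\label{p1}
Item 1 of Theorem \ref{main} holds. Moreover, $W:=(0,v)+V$ satisfies
\begin{equation}\label{Weq}
\p_tW=\cN^{\av}(W)+(0,\PP f),\qquad W(0)=U_0,\qquad\|W\|_{F^s}+\|\p_tW\|_{L^1(B^s)}\le K .
\end{equation}
\end{Proposition}

\noindent{\bf Second step. The approximate solution.} See Section \ref{sec53} for the proof.

\begin{Proposition}\label{p2}
For small $\ep$ there are a number $M=M_\ep\ge1$ and a locally absolutely continuous
$\cH_{2M}$-valued function $U^*=(a^*,u^*)$ with the following properties. The number $M_\ep$
depends only on $\ep,d,b,\mu,\lambda,\kappa,S$, increases to $\infty$ as $\ep$ decreases to $0$,
and satisfies $\ep M^2\le1$. We have $\|U^*\|_{F^s}\le K$. Finally, the residual
\[
r:=\p_tU^*+\ep^{-1}LU^*-\cN(U^*)-(0,f)
\]
satisfies, for each $\vt\in[0,1)$,
\begin{equation}\label{approx}
\|U^*-e^{-tL/\ep}W\|_{F^\sigma}+|U_0-U^*(0)|_\sigma+\int_0^{T_0}|r|_\sigma\,dt=o(M^{-\vt}).
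\end{equation}
\end{Proposition}

In particular, by \eqref{bern},
\begin{equation}\label{star}
\|U^*\|_{E^s}\le K,\qquad\ep\|a^*\|_{\wL^\infty(B^{d/2})}\le K\ep M\le K/M .
\end{equation}

\noindent{\bf Third step. Stability.} See Section \ref{sec61} for the proof.

\begin{Proposition}\label{p3}
There is $\delta>0$ such that the following holds for all small $\ep$. Let $U$ be a solution on
$[0,T]$, where $T\le T_0$ is finite, and suppose that $Z=U-U^*$ satisfies
$\|Z\|_{E^s_T}\le\delta$. Then
\begin{equation}\label{bounds}
\|U\|_{E^s_T}\le K,\qquad\ep\|a\|_{L^\infty_{t,x}}\le\tfrac12,
\end{equation}
and, for each $\vt\in[0,1)$,
\begin{equation}\label{stab}
\|Z\|_{E^\sigma_T}\le K\Big(|Z(0)|_\sigma+\int_0^{T}|r|_\sigma\,dt+\frac1M\Big).
\end{equation}
\end{Proposition}

\noindent{\bf Fourth step. The decay of $\PP u-v$.} See Section \ref{sec62} for the proof.

\begin{Proposition}\label{p4}
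If a solution satisfies \eqref{bounds} with $T=T_0$, then
$\|\PP u-v\|_{F^\sigma}\le K\ep^\vt$.
\end{Proposition}

\noindent{\bf Fifth step. End of the proof.}
If $T_0<\infty$, extend $f$ by zero. Let $U$ be the unique maximal solution given by Lemma
\ref{local}, with lifespan $T^*$. By \eqref{approx} with $\vt=0$, we can choose $\ep_0$ so that,
for $\ep\le\ep_0$, both the right-hand side of \eqref{stab} with $\vt=0$ and the value of
$\|Z\|_{E^s_T}$ at $T=0$ are at most $\delta/2$. The function $T\mapsto\|Z\|_{E^s_T}$ is
continuous, by dominated convergence in $j$. By Proposition \ref{p3}, it is at most $\delta/2$
whenever it is at most $\delta$. Hence \eqref{bounds} and \eqref{stab} hold for all
$T<\min\{T^*,T_0\}$.

Suppose that $T^*$ is finite and $T^*\le T_0$. By \eqref{bounds} and the equation, each
$\p_t\Delta_jU$ is integrable on $(0,T^*)$, so $\Delta_jU(t)$ has a limit as $t\to T^*$. The
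$\wL^\infty$ bound in \eqref{bounds} and dominated convergence then show that $U(t)$ converges in
$B^{d/2}\times B^s$. The limit satisfies $1+\ep a\ge1/2$, so Lemma \ref{local} continues the
solution past $T^*$, a contradiction. Therefore the solution exists up to $T_0$, and
\eqref{bounds} and \eqref{stab} hold with $T=T_0$.

The weight $2^{2j}/(1+\ep2^j)$ is comparable to $2^{2j}$ when $2^j<\eta_0/\ep$, and to $2^j/\ep$
otherwise. So \eqref{bounds} gives \eqref{unif}, and item 2 is proved.

Next, \eqref{approx} and \eqref{stab} give $\|Z\|_{E^\sigma}=o(M^{-\vt})$, because $\vt<1$. The
components of
\[
U-e^{-tL/\ep}W=Z+(U^*-e^{-tL/\ep}W)
\]
in $\Ker L$ and in $(\Ker L)^\perp$ are $(0,\PP u-v)$ and $e^{-tL/\ep}(V^\ep-V)$. With
\eqref{interp} and \eqref{approx} we obtain
\[
\|\PP u-v\|_{F^\sigma}+\|V^\ep-V\|_{\wL^\infty(B^\sigma)\cap\wL^2(B^{\sigma+1})}
=o(M_\ep^{-\vt})\qquad(0\le\vt<1).
\]
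Also $\ep\|a\|_{\wL^\infty(B^{d/2})}\lesssim\|Z\|_{E^s}+K/M\to0$ by \eqref{star}. The case
$\vt=0$ is thus item 4. The case $\vt>0$ and Proposition \ref{p4} give item 3, with
$\tau_\vt(\ep):=M_\ep^{-\vt}$. \qed

\section{The limit system and the approximate solution}\label{sec5}

\subsection{The averaged operators}

Every term of $\cB(X,Y)$ is a component of one argument times a derivative of the other. The
product laws \eqref{P} therefore give
\[
\|\cB(X,Y)\|_\sigma+\|\cB(Y,X)\|_\sigma\lesssim
\|X\|_\sigma\|\nabla Y\|_{d/2}+\|\nabla X\|_{\sigma+1}\|Y\|_s .
\]
The right-hand side is invariant under $e^{\tau L}$. For trigonometric polynomials, the integrand
in \eqref{avg} is a finite sum of exponentials in $\tau$, so the average exists. By density it
exists in $B^s$ for all $X,Y\in B^{s+2}$, and it obeys the same bound. Integrating in time, we
find that for both $\cB'=\cB$ and $\cB'=\cB^{\av}$,
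\begin{equation}\label{bil}
\|\cB'(X,Y)\|_{L^1(B^\sigma)}+\|\cB'(Y,X)\|_{L^1(B^\sigma)}\lesssim\|X\|_{F^\sigma}\|Y\|_{F^s}.
\end{equation}

\begin{Lemma}\label{struct}
Let $v$ and $V$ be real trigonometric polynomials with $\Div v=0$ and $V\in(\Ker L)^\perp$.
\begin{enumerate}
\item[(a)] $\cQ_1(v,V)$ and $\cQ_2(V,V)$ lie in $(\Ker L)^\perp$, the map $\cQ_1(v,\cdot)$
commutes with $\Delta_j$ and $\Pi_M$, and
\[
\cN^{\av}((0,v)+V)=\big(0,\mu\Delta v-\PP(v\cdot\nabla v)\big)
+\tfrac\nu2\Delta V-\cQ_1(v,V)-\cQ_2(V,V).
\]
\item[(b)] $\langle\cQ_1(v,V),V\rangle_{L^2}=\langle\cQ_2(V,V),V\rangle_{L^2}=0$.
\item[(c)] $\|\cQ_2(V,V)\|_s\lesssim\|\nabla V\|_{L^2}\|V\|_{s+1}$.
\end{enumerate}
By density, (a) extends to $v,V\in B^{s+2}$.
\end{Lemma}

\begin{proof}
(a) The group $e^{\tau L}$ fixes $(0,v)$, and its average is the projection
$(a,u)\mapsto(0,\PP u)$. This gives the terms containing only $v$. Shifting $\tau$ in \eqref{avg}
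shows that $\cQ_1(v,\cdot)$ commutes with $e^{\tau L}$, so it preserves each eigenspace of $L$.
It therefore preserves $(\Ker L)^\perp$ and commutes there with every function of $|D|$.

For $(a,q)\in(\Ker L)^\perp$, the field $q$ is a gradient, and so
\begin{equation}\label{Bq}
\cB((a,q),(a,q))=\big(\Div(aq),\tfrac12\nabla(|q|^2+\kappa a^2)\big)\in(\Ker L)^\perp .
\end{equation}
This gives the claim on $\cQ_2$. Finally,
$\cD V=\frac\nu2\Delta(V+\Sigma V)$, where $\Sigma(a,q)=(-a,q)$. Since $\Sigma$ anticommutes with
$L$, we have $e^{\tau L}\Sigma e^{-\tau L}V=e^{2\tau L}\Sigma V$, whose average is zero. Hence
$\cD^{\av}V=\frac\nu2\Delta V$.

(b) Let $Y=(0,v)+V$ and $(a,u)=e^{-\tau L}Y$, so that $\p_\tau a=-\Div u$ and
$\p_\tau u=-\nabla a$. Integration by parts gives
\[
\big\langle\cB((a,u),(a,u)),(a,u)\big\rangle
=\frac12\int\big((1-\kappa)a^2-|u|^2\big)\Div u\,dx
=\frac d{d\tau}\int\Big(\frac12a|u|^2+\frac\kappa6a^3\Big)dx .
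\]
The last integral is bounded in $\tau$, so averaging gives $\langle\cB^{\av}(Y,Y),Y\rangle=0$. By
(a) and $\langle v\cdot\nabla v,v\rangle=0$, this reads
$\langle\cQ_1(v,V)+\cQ_2(V,V),V\rangle=0$. Taking $v=0$ separates the two terms.

(c) Let $\cQ_2(X,Y)$ be the associated symmetric bilinear map on $(\Ker L)^\perp$. By \eqref{Bq},
the frequencies $k$ of $X$ and $l$ of $Y$ contribute to $m=k+l$, before averaging, a bounded
number of terms of size $O(|m||\hat X_k||\hat Y_l|)$ with phases
$e^{i\tau(\pm|m|\pm|k|\pm|l|)}$. Only constant phases survive. They require equality in a
triangle inequality, so $k,l,m$ are collinear. Thus
\begin{equation}\label{line}
|\widehat{\cQ_2(X,Y)}_m|\lesssim|m|\sum_{k+l=m,\ k,l\in\mathbb{R}m}|\hat X_k||\hat Y_l| .
\end{equation}
The lattice points on a line $\ell$ through the origin are the integer multiples of one vector,
whose length is at least $\min_h b_h^{-1}$. By Cauchy--Schwarz,
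$\sum_{k\in\ell}|\hat X_k|\lesssim\|\nabla X\|_{L^2}$ uniformly in $\ell$. Apply Young's
convolution inequality on each line and sum the squares over the lines. This yields
\[
\|\cQ_2(X,Y)\|_{H^{-1}}\lesssim\|\nabla X\|_{L^2}\|Y\|_{L^2}.
\]
Now write $\cQ_2(V,V)=\sum_j\cQ_2\big(\Delta_jV+2\sum_{i<j}\Delta_iV,\Delta_jV\big)$. The $j$th
term has frequencies $\lesssim2^j$. Since $s+1>0$, its $B^s$ norm is
$\lesssim2^{j(s+1)}\|\nabla V\|_{L^2}\|\Delta_jV\|_{L^2}$. Summing over $j$ proves (c).
\end{proof}

\subsection{The proof of Proposition \ref{p1}}\label{sec52}

In $\cH_n\cap(\Ker L)^\perp$, consider the ordinary differential equation
\[
\p_tV^n+\cQ_1(v,V^n)+\Pi_n\cQ_2(V^n,V^n)=\tfrac\nu2\Delta V^n,\qquad V^n(0)=\Pi_nV_0 .
\]
By Lemma \ref{struct}(a), it involves $v$ only through $\Pi_{2n}v$. By (b),
\[
\|V^n(t)\|_{L^2}^2+\nu\int_0^t\|\nabla V^n\|_{L^2}^2\,dt'\le\|V_0\|_{L^2}^2,
\]
which is finite because $s\ge0$. So $V^n$ exists up to $T_0$. By (a) and (b), $\cQ_1$ also drops
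out of the energy estimate for each $\Delta_jV^n$. Summing these estimates and using (c), we get
\[
\|V^n\|_{F^s_t}\lesssim\|V_0\|_s+\int_0^t\|\nabla V^n\|_{L^2}\|V^n\|_s^{1/2}\|V^n\|_{s+2}^{1/2}\,dt'.
\]
The inequalities of Young and Gronwall give
$\|V^n\|_{F^s}\le C\|V_0\|_s\exp(C\|V_0\|_{L^2}^2)$.

Each Fourier coefficient of $\cQ_1(v,V^n)$ involves a fixed finite set of coefficients of $v$ and
$V^n$. By \eqref{line}, each coefficient of $\cQ_2$ is a bounded bilinear form on $L^2$. So each
coefficient of $V^n$ is bounded and Lipschitz in time, uniformly in $n$. Along a subsequence, all
coefficients converge locally uniformly in time. The bound in $L^2(H^1)$ upgrades this to
convergence in $L^2_{\rm loc}(L^2)$, so the limit $V$ solves \eqref{lim}. Fatou's lemma gives
$\|V\|_{F^s}<\infty$. As each $\Delta_jV$ is continuous in time, $V\in\wC(B^s)$.

By Lemma \ref{struct}(a), the sum of \eqref{ns} and \eqref{lim} is the equation in \eqref{Weq}.
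The bound on $\p_tW$ follows from \eqref{bil}. \qed

\subsection{The proof of Proposition \ref{p2}}\label{sec53}

\emph{Construction.} Let $M\ge1$ be arbitrary for the moment. For $Y\in\cH_M$, define
\[
\Theta(\tau,Y):=\int_0^\tau\Big(e^{\tau'L}\cN(e^{-\tau'L}Y)-\cN^{\av}(Y)\Big)d\tau'\in\cH_{2M}.
\]
The integrand is a finite sum of exponentials $e^{i\omega\tau'}$ with real $\omega\ne0$. So
$\Theta$ is a polynomial of degree at most two in $Y$, with coefficients bounded in $\tau$. It
vanishes when $Y$ is constant in $x$. Hence, in $L^2$ norms and uniformly in $\tau$,
\begin{equation}\label{Theta}
\|D_Y\Theta(\tau,Y)\|\le C(M)(1+\|Y\|),\qquad\|\Theta(\tau,Y)\|\le C(M)(1+\|Y\|)\|\ul Y\| .
\end{equation}
The constant $C(M)$ contains the small divisors $1/\omega$. Put $W_M=\Pi_MW$ and
$\phi=\Delta^{-1}\Div\Pi_Mf$, so that $L(\phi,0)=(0,\Pi_M\QQ f)$. Define
\begin{align*}
U^*&:=e^{-tL/\ep}W_M+\cC,\\
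\cC&:=\ep e^{-tL/\ep}\Theta(t/\ep,W_M)+\ep(\phi,0),\\
\cE&:=\ep e^{-tL/\ep}D_Y\Theta(t/\ep,W_M)\,\p_tW_M+\ep(\p_t\phi,0).
\end{align*}
We know that $W\in L^\infty(L^2)$ and $\ul W,\p_tW\in L^1(L^2)$. The hypotheses on $f$ give
$\phi\in L^1\cap L^\infty$ and $\p_t\phi\in L^1$ in time. All norms on $\cH_{2M}$ are equivalent,
so \eqref{Theta} yields
\[
\|\cC\|_{F^s}+\|\cE\|_{L^1(B^s)}\le K\ep\,\Gamma(M),
\]
where the function $\Gamma$ is locally bounded and depends only on $d,b,\mu,\lambda,\kappa,S$.
Enlarge $\Gamma$ so that it is continuous and increasing, with $\Gamma(M)\ge M$. For
$\ep\le1/\Gamma(1)$, define $M=M_\ep$ by
\[
\ep M\,\Gamma(M)=1 .
\]
Then $M_\ep$ has the stated properties, and
\begin{equation}\label{corr}
\|\cC\|_{F^s}+\|\cE\|_{L^1(B^s)}\le K/M,\qquad\|U^*\|_{F^s}\le K .
\end{equation}

\emph{The residual.} Applying $\Pi_M$ to \eqref{Weq} gives
$\p_tW_M=\cN^{\av}(W_M)+(0,\Pi_M\PP f)+\rho$, where
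\[
\rho=\Pi^M\cB^{\av}(W,W)-\cB^{\av}(\Pi^MW,W)-\cB^{\av}(W_M,\Pi^MW).
\]
When we apply $\p_t+\ep^{-1}L$ to $U^*$, the term $\p_\tau\Theta$ replaces $\cN^{\av}(W_M)$ by its
oscillating version, and $\phi$ supplies $\Pi_M\QQ f$. Explicitly,
\[
(\p_t+\ep^{-1}L)U^*=\cN(e^{-tL/\ep}W_M)+(0,\Pi_Mf)+e^{-tL/\ep}\rho+\cE .
\]
Therefore
\[
r=\big(\cN(U^*-\cC)-\cN(U^*)+\cE\big)+\big(e^{-tL/\ep}\rho-(0,\Pi^Mf)\big).
\]
By \eqref{bil} and \eqref{corr}, the first bracket has norm at most $K/M=o(M^{-\vt})$ in
$L^1(B^s)$, and hence in $L^1(B^\sigma)$. By \eqref{bil} and \eqref{bern}, the norm of the second
in $L^1(B^\sigma)$ is at most
\[
KM^{-\vt}\Big(\|\Pi^MW\|_{F^s}+\|\Pi^M\cB^{\av}(W,W)\|_{L^1(B^s)}+\|\Pi^Mf\|_{L^1(B^s)}\Big).
\]
This is $o(M^{-\vt})$, since the three terms are tails of fixed functions. The first component of
$r$ has frequencies at most $4M$, and $\ep M\le1$. So $|r|_\sigma\lesssim\|r\|_\sigma$, which
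proves the bound on $r$ in \eqref{approx}.

For the other two terms in \eqref{approx}, write
\[
U^*-e^{-tL/\ep}W=\cC-e^{-tL/\ep}\Pi^MW,\qquad U_0-U^*(0)=\Pi^MU_0-\cC(0).
\]
The corrector contributes at most $K/M$ to each. By \eqref{bern}, the tails contribute at most
\[
CM^{-\vt}\big(\|\Pi^MW\|_{F^s}+\|\Pi^MU_0\|_s+\|\Pi^Ma_0\|_{d/2}\big)=o(M^{-\vt}).\tag*{\qed}
\]

\section{Stability and the decay of $\PP u-v$}\label{sec6}

Propositions \ref{p3} and \ref{p4} rest on the same linear estimate.

\begin{Lemma}\label{linear}
Let $T<\infty$ and $\xi\in L^1_T(B^{d/2+1})$. Let $Z=(c,z)$, with $\bar c=0$ and
$\|Z\|_{E^\sigma_T}<\infty$, solve
\[
\p_tZ+\xi\cdot\nabla Z+\ep^{-1}LZ-\cD Z=H .
\]
Suppose that $|H|_\sigma\lesssim g_1|Z|_\sigma+g_2\|\nabla Z\|_\sigma+h$, where $g_1,g_2,h\ge0$
and $g_1,g_2^2,h\in L^1(0,T)$. Then
\[
\|Z\|_{E^\sigma_T}\le C\exp\Big(C\int_0^T\big(\|\nabla\xi\|_{d/2}+g_1+g_2^2\big)dt\Big)
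\Big(|Z(0)|_\sigma+\int_0^Th\,dt\Big).
\]
\end{Lemma}

\begin{proof}
Write $H=(H_1,H_2)$ and set $y=z+\nu\ep\nabla c$. Since
$\cA z=\mu\Delta\PP z+\nu\nabla\Div z$, we have
\[
\p_ty+\xi\cdot\nabla y+\ep^{-1}\nabla c-\mu\Delta\PP z
=H_3:=H_2+\nu\ep\Big(\nabla H_1-\sum_i\p_ic\,\nabla\xi_i\Big).
\]
In this proof $\|\cdot\|$ is the $L^2$ norm, and $c_j=\Delta_jc$, $z_j=\Delta_jz$,
$y_j=\Delta_jy$. Define
\[
e_j:=\big(2\|c_j\|^2+\|z_j\|^2+\|y_j\|^2\big)^{1/2}\approx(1+\ep2^j)\|c_j\|+\|z_j\| ,
\]
\[
p_j:=\|\Delta_j(H_1,H_2,H_3)\|+\|[\Delta_j,\xi\cdot\nabla](c,z,y)\|+\|\Div\xi\|_{L^\infty}e_j .
\]
By \eqref{P} and Lemma \ref{commut},
\begin{equation}\label{pj}
\sum_j2^{j\sigma}p_j\lesssim|H|_\sigma+\|\nabla\xi\|_{d/2}|Z|_\sigma .
\end{equation}
Apply $\Delta_j$ to the equations for $c,z,y$ and test them with $2c_j,z_j,y_j$. The terms
carrying $\ep^{-1}$ add up to $\nu\|\nabla c_j\|^2$, and we obtain
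\[
\frac12\frac d{dt}e_j^2+\nu\|\nabla c_j\|^2+\nu\|\Div z_j\|^2+2\mu\|\nabla\PP z_j\|^2
\le Cp_je_j .
\]
Let $G_j(t)=e_j(0)+\int_0^tp_j\,dt'$. Then $\sup_{[0,t]}e_j\lesssim G_j(t)$ for all $j$. For
$j>j_b$ the dissipation is $\gtrsim2^{2j}(1+\ep2^j)^{-2}e_j^2$. Dividing by $e_j$ and
integrating, we also get
\[
\frac{2^{2j}}{1+\ep2^j}\int_0^t\|c_j\|\,dt'+\frac{2^{2j}}{(1+\ep2^j)^2}\int_0^t\|z_j\|\,dt'
\lesssim G_j(t).
\]
If $\ep2^j\le1$, this gives $2^{2j}\int_0^t\|z_j\|\,dt'\lesssim G_j(t)$. If $\ep2^j>1$, we reach
the same bound by testing the equation for $z_j$ alone:
\[
2^{2j}\int_0^t\|z_j\|\,dt'\lesssim G_j(t)+\frac{2^j}\ep\int_0^t\|c_j\|\,dt'\lesssim G_j(t).
\]
Multiply by $2^{j\sigma}$, sum over $j$ and use \eqref{pj}. This gives
\[
\|Z\|_{E^\sigma_t}\lesssim|Z(0)|_\sigma
+\int_0^t\Big(\big(\|\nabla\xi\|_{d/2}+g_1\big)|Z|_\sigma+g_2\|\nabla Z\|_\sigma+h\Big)dt' .
\]
By \eqref{interp}, $g_2\|\nabla Z\|_\sigma\le\eta[Z]_\sigma+C\eta^{-1}g_2^2|Z|_\sigma$ for every
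$\eta>0$. We absorb the first term by taking $\eta$ small, and apply Gronwall's lemma.
\end{proof}

We also need a bound for the remainder. If $\ep\|a\|_{L^\infty}\le1/2$, then \eqref{P} and Lemma
\ref{comp} give
\begin{equation}\label{R}
\|R\|_\sigma\lesssim\|(I,J)(\ep a)\|_{\sigma+1}\big(\|a\nabla a\|_s+\|\cA u\|_s\big)
\lesssim\ep\|a\|_{\sigma+1}\big(\|a\|_{d/2}^2+\|\nabla u\|_{d/2}\big).
\end{equation}

\subsection{The proof of Proposition \ref{p3}}\label{sec61}

Write $Z=(c,z)$ and take $\delta\le1$. By \eqref{star}, $\|U\|_{E^s_T}\le K$ and
$\ep\|a\|_{L^\infty}\le C\delta+K/M$. Fix $\delta$ so that $C\delta\le1/4$. Then \eqref{bounds}
holds for small $\ep$.

Since $\cB(U,U)-\cB(U^*,U^*)=\cB(U,Z)+\cB(Z,U^*)$, the difference $Z$ solves the system of Lemma
\ref{linear} with $\xi=u$ and $H=-(A_1,A_2)+(0,R)-r$, where
\[
A_1=c\Div u+z\cdot\nabla a^*+a^*\Div z,\qquad
A_2=z\cdot\nabla u^*+\kappa c\nabla a^*+\kappa a\nabla c .
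\]
Put
\[
g_1=\|\nabla u\|_{d/2}+\|\nabla U^*\|_{d/2}+\|a\|_{d/2}^2,\qquad g_2=\|a\|_{d/2}+\|a^*\|_{d/2}.
\]
By \eqref{interp}, \eqref{bounds} and $\|U^*\|_{F^s}\le K$, we have
$\int_0^T(g_1+g_2^2)\,dt\le K$. The first law in \eqref{P} gives
\[
\|(A_1,A_2)\|_\sigma\lesssim g_1|Z|_\sigma+g_2\|\nabla Z\|_\sigma .
\]
The norm $|H|_\sigma$ also contains $\ep\|\nabla A_1\|_\sigma$. We apply the same law at the index
$\sigma+1\le d/2$ to the three terms of $A_1$. Using
$\ep\|\nabla a^*\|_{d/2}\lesssim\ep M\|a^*\|_{d/2}\le\|a^*\|_{d/2}$ and \eqref{star}, we find
\begin{align*}
\ep\|c\Div u\|_{\sigma+1}&\lesssim\|\nabla u\|_{d/2}\,\ep\|c\|_{\sigma+1}\lesssim g_1|Z|_\sigma,\\
\ep\|z\cdot\nabla a^*\|_{\sigma+1}&\lesssim\ep\|\nabla a^*\|_{d/2}
\big(\|z\|_\sigma+\|\nabla z\|_\sigma\big)\lesssim g_1|Z|_\sigma+g_2\|\nabla Z\|_\sigma,\\
\ep\|a^*\Div z\|_{\sigma+1}&\lesssim\ep\|a^*\|_{d/2}\|\nabla z\|_{d/2}\le KM^{-1}g_1 .
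\end{align*}
Finally, $\ep\|a\|_{\sigma+1}\lesssim|Z|_\sigma+K/M$ by \eqref{star}, so \eqref{R} gives
\[
\|R\|_\sigma\lesssim g_1|Z|_\sigma+KM^{-1}g_1 .
\]
Lemma \ref{linear} therefore applies with $h=|r|_\sigma+KM^{-1}g_1$, and it yields \eqref{stab}.
\qed

\subsection{The proof of Proposition \ref{p4}}\label{sec62}

By \eqref{bounds} and interpolation,
\begin{equation}\label{epa}
\ep\|a\|_{\sigma+1}\le\ep^\vt\|a\|_s^\vt\big(\ep\|a\|_{d/2}\big)^{1-\vt}\le K\ep^\vt .
\end{equation}
With \eqref{R}, this gives $\|R\|_{L^1(B^\sigma)}\le K\ep^\vt$.

Set $w=\PP u-v$ and $q=\QQ u$. For vector fields $g$ and $\zeta$, let
$\Omega(g)\zeta=\zeta\cdot\nabla g-\sum_i\zeta_i\nabla g_i$. Then
$\PP(g\cdot\nabla g)=\PP(\Omega(g)g)$, $\Omega(q)=0$ and
$\PP(\Omega(w)\bar u)=\bar u\cdot\nabla w$. Subtracting \eqref{ns} from the projected momentum
equation, we get
\[
\p_tw+\bar u\cdot\nabla w-\mu\Delta w
=-\PP\big(\Omega(w)\ul u+\Omega(v)w\big)-\PP(\Omega(v)q)+\PP R,\qquad w(0)=0 .
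\]

The source $\Omega(v)q$ is not small, but it is almost a time derivative. Indeed, for
$\psi:=\nabla\Delta^{-1}a$, the mass equation and \eqref{bounds} give
\[
\ep\p_t\psi=-q-\QQ(\ep au),\qquad\|\psi\|_{L^\infty(B^{d/2})}\le K .
\]
Let $\chi:=\ep\,\Pi_{1/\ep}\PP(\Omega(v)\psi)$ and $\widetilde w:=w-\chi$. Then
\begin{equation}\label{wt}
\p_t\widetilde w+\bar u\cdot\nabla\widetilde w-\mu\Delta\widetilde w
=-\PP\big(\Omega(w)\ul u+\Omega(v)w\big)+G,
\end{equation}
where
\begin{align*}
G={}&-\Pi^{1/\ep}\PP(\Omega(v)q)+\Pi_{1/\ep}\PP\big(\Omega(v)\QQ(\ep au)\big)
-\ep\,\Pi_{1/\ep}\PP(\Omega(\p_tv)\psi)\\
&-\bar u\cdot\nabla\chi+\mu\Delta\chi+\PP R .
\end{align*}

We claim that
\begin{equation}\label{claim}
\|\chi\|_{F^\sigma}+\|G\|_{L^1(B^\sigma)}\le K\ep^\vt .
\end{equation}
Apply \eqref{endpoint} with the indices $s-1$ and $d/2$, whose sum is $d-2\ge0$. For any vector
field $g$,
\[
2^{j\sigma}\|\Delta_j(\Omega(g)\psi)\|_{L^2}\le K2^{j(1-\vt)}\|g\|_s ,
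\qquad\text{while}\qquad\ep\sum_{2^j\lesssim1/\ep}2^{j(1-\vt)}\lesssim\ep^\vt .
\]
Taking $g=v$ bounds $\chi$ in $\wL^\infty(B^\sigma)$. Taking $g=\p_tv$, which is in $L^1(B^s)$ by
\eqref{Weq}, bounds the third term of $G$. Next, \eqref{bern} and \eqref{P} give
\begin{align*}
\|\chi\|_{\sigma+2}&\lesssim\ep^\vt\|\Omega(v)\psi\|_{d/2}
\lesssim\ep^\vt\|\nabla v\|_{d/2}\|\psi\|_{d/2},\\
\|\Pi^{1/\ep}(\Omega(v)q)\|_\sigma&\lesssim\ep^\vt\|\Omega(v)q\|_s
\lesssim\ep^\vt\|\nabla v\|_{d/2}\|u\|_s,\\
\|\Omega(v)\QQ(\ep au)\|_\sigma&\lesssim\|\nabla v\|_{d/2}\,\ep\|a\|_{\sigma+1}\|u\|_s .
\end{align*}
By \eqref{bounds} and \eqref{epa}, each right-hand side is at most
$K\ep^\vt\|\nabla v\|_{d/2}$, whose time integral is at most $K\ep^\vt$. The first line also
controls $\bar u\cdot\nabla\chi$ and $\Delta\chi$, because $|\bar u|\le K$. This proves
\eqref{claim}.

Since $\Div\widetilde w=0$, equation \eqref{wt} is the system of Lemma \ref{linear} for
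$Z=(0,\widetilde w)$, with $\xi=\bar u$. Inserting $w=\widetilde w+\chi$ and using \eqref{P}, we
may take
\[
g_1=\|\nabla v\|_{d/2},\qquad g_2=\|\ul u\|_{d/2},\qquad
h=\|G\|_\sigma+g_1\|\chi\|_\sigma+g_2\|\nabla\chi\|_\sigma .
\]
By \eqref{interp}, \eqref{bounds} and \eqref{claim}, we have $\int(g_1+g_2^2)\,dt\le K$ and
$\int h\,dt\le K\ep^\vt$. Also $\widetilde w(0)=-\chi(0)$. The lemma gives
$\|\widetilde w\|_{F^\sigma_T}\le K\ep^\vt$ for every finite $T\le T_0$. Adding $\chi$ completes
the proof. \qed

\section{Appendix}\label{sec7}

The first two lemmas are standard \cite[Chapter 2]{BCD}. We include their short proofs in the
periodic setting.

\begin{Lemma}\label{prod}
Let $\alpha,\beta\le d/2$. If $\alpha+\beta>0$, then
$\|gh\|_{\alpha+\beta-d/2}\lesssim\|g\|_\alpha\|h\|_\beta$. If $\alpha+\beta\ge0$, then
\begin{equation}\label{endpoint}
\sup_j2^{j(\alpha+\beta-d/2)}\|\Delta_j(gh)\|_{L^2}\lesssim\|g\|_\alpha\|h\|_\beta .
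\end{equation}
In particular, since $d-1-\vt>0$,
\begin{equation}\label{P}
\|gh\|_\alpha\lesssim\|g\|_{d/2}\|h\|_\alpha\quad(-\tfrac d2<\alpha\le\tfrac d2),\qquad
\|gh\|_\sigma\lesssim\|g\|_{\sigma+1}\|h\|_s .
\end{equation}
\end{Lemma}

\begin{proof}
Bernstein's inequality gives
\[
\|\Delta_j(\Delta_ig\,\Delta_nh)\|_{L^2}\lesssim
2^{\frac d2\min\{i,j,n\}}\|\Delta_ig\|_{L^2}\|\Delta_nh\|_{L^2}.
\]
The left-hand side vanishes unless the two largest of $i,j,n$ differ by at most a fixed integer
$N$. By symmetry, assume $i\le n$. It suffices to bound the sum, or the supremum, over the
admissible $j$ of $2^{j(\alpha+\beta-d/2)+\frac d2\min\{i,j,n\}}$ by $C2^{i\alpha+n\beta}$. If
$i<n-N$, then $|j-n|\le N$, and the bound follows from $\alpha\le d/2$. Otherwise $|i-n|\le N$
and $j\le n+N$, and each term is at most $2^{j(\alpha+\beta)}$. The bound then holds for the sum
if $\alpha+\beta>0$, and for the supremum if $\alpha+\beta\ge0$.
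\end{proof}

\begin{Lemma}\label{commut}
We have $\sum_j2^{j\sigma}\|[\Delta_j,\xi\cdot\nabla]g\|_{L^2}\lesssim\|\nabla\xi\|_{d/2}\|g\|_\sigma$.
\end{Lemma}

\begin{proof}
The functions $k\mapsto|k|\varphi_j(k)$ are Lipschitz, uniformly in $j\ge j_b$. Hence
\[
|\varphi_j(k+l)-\varphi_j(l)|\,|l|\lesssim|k|,
\]
and the left-hand side vanishes unless $k+l$ or $l$ lies in the support of $\varphi_j$. Let
$\Delta_j'$ be the projection onto that support. Let $\xi^\sharp$ and $g^\sharp$ have Fourier
coefficients $|k||\hat\xi_k|$ and $|\hat g_k|$. By Plancherel's theorem,
\[
\|[\Delta_j,\xi\cdot\nabla]g\|_{L^2}\lesssim\|\Delta_j'(\xi^\sharp g^\sharp)\|_{L^2}
+\|\xi^\sharp\|_{L^\infty}\|\Delta_j'g^\sharp\|_{L^2}.
\]
Since $\|\xi^\sharp\|_{d/2}\approx\|\nabla\xi\|_{d/2}$ and $\|g^\sharp\|_\sigma\approx\|g\|_\sigma$,
the result follows from \eqref{P}.
\end{proof}

The remaining two lemmas are quoted.

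\begin{Lemma}[{\cite[Chapter 2]{BCD}, \cite{D1}}]\label{comp}
Let $\alpha>0$, and let $\Phi$ be smooth on $(-1,1)$ with $\Phi(0)=0$. If $g\in B^\alpha$ and
$\|g\|_{L^\infty}\le1/2$, then $\|\Phi(g)\|_\alpha\le C(\Phi,\alpha)\|g\|_\alpha$.
\end{Lemma}

\begin{Lemma}[\cite{D5}; see also \cite{D6}]\label{local}
Fix $\ep>0$. Let $(a_0,u_0)\in B^{d/2}\times B^{s}$ with $\inf(1+\ep a_0)>0$, and let
$f\in L^1_{\rm loc}([0,\infty);B^s)$. Then, for some $T>0$, system \eqref{sys} has a solution with
\[
a\in\wC_T(B^{d/2}),\qquad u\in\wC_T(B^s)\cap L^1_T(B^{s+2}),\qquad\inf_{t,x}(1+\ep a)>0 .
\]
On any finite time interval, there is at most one solution in this class.
\end{Lemma}

This is the local theory on which \cite{L} also relies. We need no information on how $T$
depends on $\ep$.

\end{document}
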